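\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Brill--Noether Generality by a Degree Count]
{Brill--Noether Generality of Curves on K3 Surfaces\\ by a Degree Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shatova showed that if a quasi-polarized K3 surface $(X,H)$ is Brill--Noether general in the
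sense of Mukai, then so are all smooth members of $|H|$. We give a short proof. The Mukai vector
of a Lazarsfeld bundle is a sum of Mukai vectors of simple subsheaves, Mukai's condition bounds
the degree of each summand, and the theorem follows by adding these bounds. The case of equality
recovers Shatova's theorem on the Petri homomorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brill--Noether theory asks how large $h^0(A)$ and $h^1(A)$ can be simultaneously, for a line
bundle~$A$ on a smooth projective curve $C$ of genus $g$. For most curves the answer is governed
by the number
\[
\rho(A) := g-h^0(A)h^1(A).
\]

\begin{definition}
We call $C$ \emph{Brill--Noether general} if it carries no line bundle $A$ with $\rho(A)<0$.
\end{definition}

Griffiths and Harris~\cite{GH} established this property for a general curve of each genus.
Lazarsfeld~\cite{Laz} then obtained it for every smooth member of $|H|$, where $H$ is an ample
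generator of the Picard group of a K3 surface, by means of the following bundle.

\begin{definition}
Given a smooth curve $i\colon C\hookrightarrow X$ on a K3 surface and a globally generated line
bundle $A$ on $C$, the \emph{Lazarsfeld bundle} $F_{A,C}$ is the first term of the evaluation
sequence
\begin{equation}\label{eq:laz}
0\longrightarrow F_{A,C}\longrightarrow H^0(A)\otimes\cO_X\longrightarrow i_*A\longrightarrow 0.
\end{equation}
\end{definition}

When $\rho(A)<0$ this bundle has a nonscalar endomorphism, which breaks the class of $C$ into two
effective pieces. A generator of $\Pic(X)$ cannot be broken in this way. For an arbitrary
\emph{quasi-polarized K3 surface of genus $g$}, that is, a smooth K3 surface $X$ with a big and nef
class $H$ of square $2g-2$, Mukai proposed to allow such pieces but to limit their size.

\begin{definition}[{\cite[Definition~3.8]{Muk}}]\label{def:bn}
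We call $(X,H)$ \emph{Brill--Noether general} if
\[
h^0(D)\,h^0(H-D)\le g
\]
whenever the classes $D$ and $H-D$ are both effective and nonzero.
\end{definition}

The purpose of this paper is to give a short proof of the following result.

\begin{theorem}[{Shatova, \cite[Theorem~1.5]{Sha}}]\label{thm:main}
If a quasi-polarized K3 surface $(X,H)$ is Brill--Noether general, then so is each smooth curve in
the linear system $|H|$.
\end{theorem}

The question appears in~\cite[Remark~10.2]{JK}, and Haburcak~\cite{Hab24} answered it for
$g\le 19$. Shatova's proof equips $F_{A,C}$ with a ``harmonic'' filtration, whose factors are
simple and have ranks subject to inequalities. She restricts the possible decompositions of $H$ by
studying the intersection numbers of their terms. She then treats filtrations of length $2$, $3$
and $4$ separately, with subcases depending on the signs in the Mukai vectors of the factors.
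A second proof was given by Haburcak~\cite{Hab26}, as part of a study of lifting linear series
from curves to K3 surfaces.\footnote{We have seen only excerpts of~\cite{Hab26}. Our detailed
comparison is therefore with~\cite{Sha}, and we cannot exclude that some individual steps also
occur in~\cite{Hab26}.}

Our argument starts from \emph{any} expression of the Mukai vector of a non-simple $F_{A,C}$ as a
sum of $n\ge2$ Mukai vectors $(r_i,-D_i,s_i)$ of simple subsheaves, and has two steps.
\begin{itemize}
\item Simplicity gives $h^0(D_i)\ge r_is_i+1$, which is useless if $s_i\le 0$. But we also have
$h^0(D_i)\ge r_i+1$, so we may replace each $s_i$ by $\max(s_i,1)$. After this, neither signs nor
the order of the summands play any role.
\item For $h_i:=r_is_i+1$, Mukai's condition gives $H\cdot D_i\ge g-1+h_i-g/h_i$. These degrees
add up to $2g-2$, and a few lines of arithmetic yield $h^0(A)h^1(A)\le g$.
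\end{itemize}
Thus we need no special filtration and no classification of decompositions of $H$, and the numbers
$D_i\cdot D_j$ for $i\ne j$ never appear. Apart from Riemann--Roch, Serre duality and general facts
about sheaves on surfaces, the proof quotes only Saint-Donat's description of linear systems
without fixed components.

Several ingredients are borrowed. Splitting $F_{A,C}$ by an endomorphism is Lazarsfeld's idea.
From~\cite{Sha} we take the idea of continuing until all pieces are simple, the
identity~\eqref{eq:two}, and the use of $r_i+s_i\le r_is_i+1$ together with the AM--GM inequality;
related numerical arguments occur in~\cite{AHK,BKM}. The bound $h^0(D_i)\ge r_i+1$ comes from a
standard general position argument, and \cite[Lemma~1.8]{AHK} is a special case of it. The degree
bound is essentially the known numerical form of Mukai's condition, cf.~\cite{GLT}
and~\cite[\S1.2]{AHK}. Our contribution is the observation that these two bounds, used for all the
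pieces at once, already prove the theorem.

Examining the case of equality, we also recover the second result of~\cite{Sha}. Its statement
involves a notion from~\cite{BKM}.

\begin{definition}
A divisor class $\Xi$ is a \emph{special Mukai class of type $(r,s)$} if $|\Xi|$ has no base
points, $h^0(\Xi)=r$, $h^1(\Xi)=h^2(\Xi)=0$ and $H\cdot\Xi=(r-1)(s+1)$.
\end{definition}

\begin{theorem}[{Shatova, \cite[Theorem~1.8]{Sha}}]\label{thm:petri}
Assume that $(X,H)$ is Brill--Noether general of genus $g=rs$, where $r,s\ge2$, and has no special
Mukai class of type $(r,s)$. Then on a general curve $C\in|H|$ the Petri homomorphism
\[
H^0(A)\otimes H^0(\omega_C\otimes A^\vee)\longrightarrow H^0(\omega_C)
\]
is bijective for every line bundle $A$ with $h^0(A)=r$ and $h^1(A)=s$.
\end{theorem}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:div} contains the degree count and
Section~\ref{sec:laz} the decomposition of Lazarsfeld bundles; they are independent of each other.
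We deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof} and Theorem~\ref{thm:petri} in
Section~\ref{sec:petri}.

\section{Preliminaries}\label{sec:prelim}

The ground field is algebraically closed of characteristic zero. Throughout, $(X,H)$ is a
quasi-polarized K3 surface of genus $g$; the class $H$ need not be ample or primitive. As $H$ is
big and nef, a smooth curve in $|H|$ is connected, and its genus is $g$.

We write $D>0$ if the class $D$ is effective and nonzero. In this case $h^2(D)=h^0(-D)=0$, so
Riemann--Roch gives
\begin{equation}\label{eq:rr}
h^0(D)\ge\chi(D)=\tfrac12D^2+2,
\end{equation}
with equality when $h^1(D)=0$.

The \emph{Mukai vector} of a coherent sheaf $G$ is $v(G):=(\rk G,\ c_1(G),\ \chi(G)-\rk G)$. It is
additive in short exact sequences. The sheaf $G$ is \emph{simple} if $\dim\Hom(G,G)=1$. The next
inequality is due to Mukai.

\begin{lemma}\label{lem:mukai}
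If $G$ is simple and $v(G)=(r,-D,s)$, then $rs+1\le\chi(D)$.
\end{lemma}

\begin{proof}
By Riemann--Roch and Serre duality, $2rs-D^2=\chi(G,G)=2-\dim\Ext^1(G,G)\le2$.
\end{proof}

\begin{proposition}[{\cite[Proposition~2.6 and Corollary~3.2]{SD}}]\label{prop:sd}
Suppose that $D>0$ and that $|D|$ has no fixed components. Then $|D|$ has no base points, and
either $h^1(D)=0$, or $D=mE$, where $m=h^0(D)-1\ge2$ and $E$ is a curve of genus one with
$h^0(E)=2$ and $h^1(E)=0$.
\end{proposition}

\section{Divisors on Brill--Noether general K3 surfaces}\label{sec:div}

In this section $(X,H)$ is Brill--Noether general. We first turn this assumption into a lower
bound for degrees.

\begin{lemma}\label{lem:degree}
If $H-D>0$ and $h^0(D)\ge h\ge2$, then
\[
H\cdot D\ \ge\ g-1+h-\frac gh\ =\ (h-1)\Bigl(1+\frac gh\Bigr).
\]
\end{lemma}

\begin{proof}
Removing the fixed part of $|D|$ preserves the hypotheses and, since $H$ is nef, does not increase
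$H\cdot D$. So we may assume that $|D|$ has no fixed components. If $h^1(D)=0$, then
$\chi(D)\ge h$, and Definition~\ref{def:bn} and~\eqref{eq:rr} give
\[
\frac gh\ \ge\ h^0(H-D)\ \ge\ \chi(H-D)\ =\ g-1-H\cdot D+\chi(D)\ \ge\ g-1-H\cdot D+h,
\]
as claimed. Otherwise $D=mE$ as in Proposition~\ref{prop:sd}, with $m\ge h-1$. The case just proved
applies to $E$ and gives $H\cdot E\ge1+g/2$. Hence $H\cdot D\ge(h-1)(1+g/2)\ge(h-1)(1+g/h)$.
\end{proof}

Since degrees are additive, the lemma controls decompositions of $H$ with any number of terms.

\begin{proposition}\label{prop:count}
Let $H=D_1+\dots+D_n$ with $n\ge2$, and let $r_i,s_i$ be positive integers such that
$h^0(D_i)\ge r_is_i+1$ for all $i$. Put $r:=\sum r_i$ and $s:=\sum s_i$. Then
\[
rs\le g.
\]
Equality is possible only if $n=2$ and $(r_1s_2-1)(r_2s_1-1)=0$.
\end{proposition}

\begin{proof}
Set $h_i:=r_is_i+1\ge2$. We have $D_i>0$ for all $i$, hence also $H-D_i>0$. Apply
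Lemma~\ref{lem:degree} to each pair $(D_i,h_i)$ and add the results. As $\sum H\cdot D_i=2g-2$,
we get
\begin{equation}\label{eq:sum}
g\,\Bigl(\,\sum_{i=1}^n\frac1{h_i}-(n-2)\Bigr)\ \ge\ \sum_{i=1}^nh_i-(n-2).
\end{equation}
The right side is positive, and the coefficient of $g$ is at most $2-n/2$. Therefore $n\le3$.

If $n=2$, then \eqref{eq:sum} says that $g\ge h_1h_2$, and
\begin{equation}\label{eq:two}
h_1h_2=rs+(r_1s_2-1)(r_2s_1-1)\ge rs.
\end{equation}

If $n=3$, put $N:=h_1+h_2+h_3\ge6$. The largest $h_i$ is at least $N/3$ and the other two are at
least~$2$, so the coefficient of $g$ in~\eqref{eq:sum} is at most $3/N$. Moreover $N\ge r+s$,
because $h_i\ge r_i+s_i$. Hence
\[
g\ \ge\ \frac{N(N-1)}3\ >\ \frac{N^2}4\ \ge\ \frac{(r+s)^2}4\ \ge\ rs.\qedhere
\]
\end{proof}

\begin{remark}
For $n=3$, inequality~\eqref{eq:sum} forces $1/h_1+1/h_2+1/h_3>1$. Up to order, $(h_1,h_2,h_3)$ is
then one of $(2,2,m)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. This accounts for the Dynkin diagrams of
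types $\mathbf D$ and $\mathbf E$ noticed in~\cite[Remark~1.6]{Sha}.
\end{remark}

\section{Simple subsheaves of Lazarsfeld bundles}\label{sec:laz}

Here $(X,H)$ need not be Brill--Noether general. Let $C\in|H|$ be a smooth curve, let $A$ be a
globally generated line bundle on $C$ with $h^1(A)>0$, and put $F:=F_{A,C}$. We recall the basic
properties of $F$ from~\cite[\S1]{Laz}. The sequence~\eqref{eq:laz} shows that $F$ is locally free
and that
\begin{equation}\label{eq:vF}
H^0(F)=0,\qquad v(F)=\bigl(h^0(A),-H,h^1(A)\bigr).
\end{equation}
Its dual is the exact sequence
\[
0\longrightarrow H^0(A)^\vee\otimes\cO_X\longrightarrow F^\vee
\longrightarrow i_*(\omega_C\otimes A^\vee)\longrightarrow0.
\]
Since $H^1(\cO_X)=0$, the bundle $F^\vee$ is globally generated outside the base locus of
$\omega_C\otimes A^\vee$. This locus is finite because $h^1(A)>0$.

\begin{lemma}\label{lem:rank}
If $G\subset F$ is a subsheaf of rank $k\ge1$ and $D=-c_1(G)$, then $h^0(D)\ge k+1$.
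\end{lemma}

\begin{proof}
Passing to the saturation of $G$ in $F$ subtracts an effective class from $D$, so we may assume
that $F/G$ is torsion free. Choose an open set $U\subset X$ with finite complement on which $F/G$
is locally free and $F^\vee$ is generated by $W:=H^0(F^\vee)$. Then $G|_U$ is a subbundle of
$F|_U$, so $W$ also generates $G^\vee|_U$.

Among $k\times(k+1)$ matrices, those of rank less than $k$ have codimension~$2$. So for each
$x\in U$ the tuples in $W^{k+1}$ that fail to span the fiber of $G^\vee$ at $x$ have
codimension~$2$. As $\dim U=2$, a general tuple fails at only finitely many points, and we remove
these from $U$. Dualizing the resulting surjection $\cO_U^{\oplus(k+1)}\to G^\vee|_U$, we obtain an
exact sequence
\[
0\longrightarrow G|_U\longrightarrow\cO_U^{\oplus(k+1)}\longrightarrow\cO_U(D)\longrightarrow0,
\]
in which the quotient line bundle is identified by taking determinants. Sections of a vector bundle
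on $X$ extend across finite sets. Hence $H^0(U,G)\subset H^0(U,F)=H^0(X,F)=0$, and
$h^0(D)=h^0(\cO_U(D))\ge k+1$.
\end{proof}

\begin{lemma}\label{lem:split}
Every nonzero torsion free sheaf $G$ on $X$ has simple subsheaves $G_1,\dots,G_n$, not necessarily
distinct, with $v(G)=v(G_1)+\dots+v(G_n)$. If $G$ is not simple, one can take $n\ge2$.
\end{lemma}

\begin{proof}
We use induction on the rank. If $G$ is simple, take $G_1=G$. Otherwise pick a nonscalar element of
the finite-dimensional algebra $\Hom(G,G)$ and subtract from it a root of its minimal polynomial.
The result is an endomorphism $\phi$ that is neither zero nor injective. Thus $\ker\phi$ and
$\im\phi$ are nonzero subsheaves of $G$, and $v(G)=v(\ker\phi)+v(\im\phi)$. Both are torsion free,
so both have positive rank, and hence rank less than $\rk G$. Apply the induction hypothesis to
each of them.
\end{proof}

\begin{proposition}\label{prop:decomp}
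If $F$ is not simple, then there are a decomposition $H=D_1+\dots+D_n$ with $n\ge2$ and positive
integers $r_i,s_i$ such that
\[
h^0(D_i)\ge r_is_i+1,\qquad \sum r_i=h^0(A),\qquad \sum s_i\ge h^1(A).
\]
\end{proposition}

\begin{proof}
Take $G_1,\dots,G_n\subset F$ as in Lemma~\ref{lem:split}. Write $v(G_i)=(r_i,-D_i,t_i)$ and put
$s_i:=\max(t_i,1)$. The assertions about $\sum D_i$, $\sum r_i$ and $\sum s_i$ follow
from~\eqref{eq:vF}. By Lemma~\ref{lem:rank} we have $h^0(D_i)\ge r_i+1$. In particular $D_i>0$, so
\eqref{eq:rr} and Lemma~\ref{lem:mukai} give $h^0(D_i)\ge r_it_i+1$. Together these two
inequalities say that $h^0(D_i)\ge r_is_i+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $(X,H)$ be Brill--Noether general and let $A$ be a line bundle on a smooth curve $C\in|H|$. We
must show that $h^0(A)h^1(A)\le g$, and may assume that both factors are positive. Subtracting the
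base divisor of $A$ preserves $h^0(A)$ and does not decrease $h^1(A)$. So we may also assume that
$A$ is globally generated, and then Section~\ref{sec:laz} applies.

If $F_{A,C}$ is simple, then Lemma~\ref{lem:mukai} and~\eqref{eq:vF} give
$h^0(A)h^1(A)\le\chi(H)-1=g$. If it is not, then Propositions~\ref{prop:decomp}
and~\ref{prop:count} give
\begin{equation}\label{eq:final}
h^0(A)h^1(A)\le\Bigl(\sum r_i\Bigr)\Bigl(\sum s_i\Bigr)\le g.
\end{equation}
This proves the theorem.\qed

\section{On the Petri property}\label{sec:petri}

In this section $(X,H)$ is Brill--Noether general of genus $g=rs$, where $r,s\ge2$. Let $A$ be a
line bundle with $h^0(A)=r$ and $h^1(A)=s$ on a smooth curve $C\in|H|$. Both $A$ and
$\omega_C\otimes A^\vee$ are globally generated, since removing a base point from either would
produce a line bundle with $\rho<0$, contrary to Theorem~\ref{thm:main}. The next statement
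is~\cite[Proposition~6.1]{Sha}; we read it off from the case of equality in~\eqref{eq:final}.

\begin{proposition}\label{prop:simple}
If $F_{A,C}$ is not simple, then $X$ has a special Mukai class of type $(r,s)$.
\end{proposition}

\begin{proof}
Take $D_i,r_i,s_i$ as in Proposition~\ref{prop:decomp}. Both inequalities in~\eqref{eq:final} are
equalities, so $\sum r_i=r$ and $\sum s_i=s$. By Proposition~\ref{prop:count} we have $n=2$ and,
after exchanging the indices if necessary, $r_2=s_1=1$. Thus $h^0(D_1)\ge r$ and $h^0(D_2)\ge s$.

Let $\Xi$ be the moving part of $D_1$. It has no base points by Proposition~\ref{prop:sd}, and
$h^2(\Xi)=0$. Since $h^0(\Xi)\ge r$ and $h^0(H-\Xi)\ge s$, Definition~\ref{def:bn} forces
$h^0(\Xi)=r$, and Lemma~\ref{lem:degree} gives
\[
H\cdot\Xi\ge(r-1)(s+1),\qquad H\cdot(H-\Xi)\ge(s-1)(r+1).
\]
The right sides add up to $H^2$, so both are equalities. Finally, if $h^1(\Xi)\ne0$, then
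$\Xi=(r-1)E$ with $r\ge3$ by Proposition~\ref{prop:sd}. Lemma~\ref{lem:degree} then gives
$s+1=H\cdot E\ge1+rs/2$, which is false.
\end{proof}

The remaining step is Lazarsfeld's generic smoothness argument, applied as in~\cite{Sha}. Consider
triples $(C,A,\lambda)$, with $C$ and $A$ as above and $\lambda$ a basis of $H^0(A)$ up to a common
scalar. By~\cite[\S2]{Laz} they are the points of a quasi-projective scheme $P$ with a forgetful
morphism $\pi\colon P\to|H|$.

\begin{proposition}[{\cite[Proposition~2.2]{Laz}}]\label{prop:laz}
If $F_{A,C}$ is simple, then $(C,A,\lambda)$ is a smooth point of~$P$, and smoothness of $\pi$ at
this point is equivalent to injectivity of the Petri homomorphism of $A$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:petri}]
On a Brill--Noether general surface $|H|$ has no fixed components \cite[Remark~2.9]{BKM}, so its
general member is smooth by Proposition~\ref{prop:sd} and Bertini's theorem. By
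Propositions~\ref{prop:simple} and~\ref{prop:laz} the scheme $P$ is smooth. Hence $\pi$ is smooth
at all points over a general curve $C\in|H|$. By Proposition~\ref{prop:laz} again, the Petri
homomorphism is injective for each $A$ on $C$ with $h^0(A)=r$ and $h^1(A)=s$. Its source and target
both have dimension $g$, so it is bijective.
\end{proof}

\end{document}
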